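\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\title[Common hypercyclic subspaces without Criterion $M_0$]{Existence of common hypercyclic subspaces without Criterion $M_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct two weakly mixing operators on a Hilbert space which share a hypercyclic subspace but fail the criterion of Aron, B\`es, Le\'on and Peris. This gives a negative answer to the question of its necessity. We then characterize the countable families having a common hypercyclic subspace, for mixing operators on a Hilbert space and for operators satisfying the Frequent Hypercyclicity Criterion on any Banach space. The criterion turns out to be necessary in the first case but not in the second.
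\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper, $X$ is a separable infinite-dimensional Banach space, real or complex, and operators are linear and bounded. A vector is hypercyclic for an operator $T$ on $X$ when its orbit under $T$ is dense. A \emph{hypercyclic subspace} for $T$ is a closed infinite-dimensional subspace whose non-zero vectors are all hypercyclic. Such a subspace need not exist: if $B$ denotes the backward shift on $\ell^2$, then $2B$ is hypercyclic and has none~\cite{Mon}. The books~\cite{BM,GP} contain the background that we use.

Recall that $T$ satisfies the Hypercyclicity Criterion along an increasing sequence $(n_k)$ if there are dense sets $X_0,Y_0\subset X$ and maps $S_k:Y_0\to X$ such that $T^{n_k}x\to0$, $S_ky\to 0$ and $T^{n_k}S_ky\to y$ for all $x\in X_0$ and $y\in Y_0$. Such a sequence exists exactly when $T$ is weakly mixing, or equivalently hereditarily hypercyclic~\cite{BP}. If $T$ is mixing, then every increasing sequence has a subsequence along which the criterion holds (see~\cite{BP} and \cite[Chapter 3]{GP}).

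We are concerned with subspaces that are hypercyclic for several operators at once. The basic tool for finding them is due to Aron, B\`es, Le\'on and Peris, and extends a theorem of Montes-Rodr\'iguez~\cite{Mon}.

\begin{theorem}[Criterion $M_0$~\cite{ABLP}]\label{M0}
Let $\{T_\lambda\}_{\lambda\in\Lambda}$ be a finite or countable family of operators on $X$. Suppose that there are a closed infinite-dimensional subspace $M_0$ and increasing sequences $(n_{\lambda,k})_k$ such that, for every $\lambda$, the operator $T_\lambda$ satisfies the Hypercyclicity Criterion along $(n_{\lambda,k})_k$ and $T_\lambda^{n_{\lambda,k}}x\to0$ for all $x\in M_0$. Then the family has a common hypercyclic subspace.
\end{theorem}

For a single weakly mixing operator on a complex space, this condition is also necessary. Indeed, Gonz\'alez, Le\'on-Saavedra and Montes-Rodr\'iguez~\cite{GLM} proved that it holds as soon as the essential spectrum meets the closed unit disk, and that no hypercyclic subspace exists otherwise. The real case is treated in~\cite{Lop}, and Barbosa~\cite{Bar} recently extended the spectral characterization to all hypercyclic operators on complex spaces.

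Much less is known for two operators. They may each have a hypercyclic subspace without having a common one~\cite{ABLP}, and the same paper raises the problem of the converse of Theorem~\ref{M0}: \emph{if two weakly mixing operators have a common hypercyclic subspace, must they satisfy Criterion~$M_0$?} Later work has extended the criterion to uncountable families and dealt with particular ones, such as multiples of one operator, weighted shifts, or the derivative and the translations~\cite{Bay,BeM,MenD,AABF}. To our knowledge, the converse has remained open. Our main result is that it fails on Hilbert space, even if the two requirements of the criterion are allowed to hold along different sequences.

\begin{theorem}\label{main}
There exist two weakly mixing operators $T_1$ and $T_2$ on $\ell^2$ with a common hypercyclic subspace and with the following property: there are no closed infinite-dimensional subspace $M_0$ and increasing sequences $(a_k)$, $(b_k)$ such that
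\[T_1^{a_k}x\to0\quad\text{and}\quad T_2^{b_k}x\to0\qquad\text{for every }x\in M_0.\]
\end{theorem}

The common subspace has to be produced by other means. We start from the method used by Menet~\cite{MenD} for the derivative and the translations, which builds on~\cite{BeM}. One alternates between choosing a finite set of times that serves the vectors already constructed, and choosing the next basis vector in a subspace where these times do no harm. Finite sets of times are used in a similar way in~\cite{Bar}. We give this scheme two further freedoms in Section~\ref{S2}: the bound on the remaining basis vectors may depend on the target and on the required precision, and the time at which this bound holds may depend on the vector. The first freedom leads to Theorem~\ref{main}, which is proved in Section~\ref{S3}.

Together, they also yield a necessary and sufficient condition. Recall that $T$ satisfies the Frequent Hypercyclicity Criterion~\cite{BG,BoG} if there are a dense set $Y_0$ and a map $S:Y_0\to Y_0$ such that, for every $y\in Y_0$, we have $TSy=y$ and the series $\sum_n T^ny$ and $\sum_n S^ny$ converge unconditionally. Such an operator is mixing.

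\begin{theorem}\label{FHC}
Let $\{T_\lambda\}_{\lambda\in\Lambda}$ be a finite or countable family of operators on $X$ satisfying the Frequent Hypercyclicity Criterion. It has a common hypercyclic subspace if and only if there is a closed infinite-dimensional subspace $Z$ such that
\begin{equation}\label{pointwise}
\liminf_{n}\|T_\lambda^nz\|<\infty\qquad\text{for every $z\in Z$ and every $\lambda\in\Lambda$.}
\end{equation}
\end{theorem}

The closest earlier result is Menet's characterization~\cite{MenH} for a single Fr\'echet space operator satisfying this criterion. Theorem~\ref{FHC} is a counterpart for families, and we claim no novelty for the idea of pairing the Frequent Hypercyclicity Criterion with a condition on individual orbits. On a Hilbert space, mixing is enough, and the converse of Theorem~\ref{M0} is restored.

\begin{theorem}\label{Hilbert}
Let $\{T_\lambda\}_{\lambda\in\Lambda}$ be a finite or countable family of mixing operators on a separable Hilbert space. The following assertions are equivalent:
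\begin{enumerate}
\item[(i)] the family has a common hypercyclic subspace;
\item[(ii)] some closed infinite-dimensional subspace $Z$ satisfies \eqref{pointwise};
\item[(iii)] there is an orthonormal sequence $(z_k)$ such that, for every $\lambda\in\Lambda$,
\[\liminf_n\,\limsup_k\|T_\lambda^nz_k\|<\infty;\]
\item[(iv)] the family satisfies Criterion $M_0$.
\end{enumerate}
\end{theorem}

These two theorems are proved in Section~\ref{S4}. By Theorem~\ref{main}, mixing cannot be weakened to weak mixing in Theorem~\ref{Hilbert}. In Section~\ref{S5}, we use the solution of the distortion problem to show that the Hilbert space cannot be replaced by a reflexive one either.

\begin{theorem}\label{reflexive}
On some separable reflexive real Banach space, there exist two operators $T_1$ and $T_2$ which satisfy the Frequent Hypercyclicity Criterion and have a common hypercyclic subspace, while every closed infinite-dimensional subspace $M_0$ satisfies
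\[\|T_1^n|_{M_0}\|\to\infty\quad\text{or}\quad\|T_2^n|_{M_0}\|\to\infty.\]
\end{theorem}

We do not know a characterization valid for arbitrary families of hypercyclic operators.

\section{Common hypercyclic subspaces from finite sets of times}\label{S2}

We call a subspace \emph{cofinite} if it is closed and of finite codimension in $X$. Two classical facts will be needed (see~\cite[Section 1.a]{LT}). The first is Mazur's lemma: for every finite-dimensional subspace $E$, there is a cofinite subspace $G$ such that
\begin{equation}\label{Mazur}
\|e\|\le2\|e+g\|\quad\text{and}\quad\|g\|\le3\|e+g\|\qquad(e\in E,\ g\in G).
\end{equation}
The second is the principle of small perturbations: if $(z_k)$ is a normalized basic sequence with basis constant at most $2$ and $\sum_k\|x_k-z_k\|<1/4$, then $(x_k)$ is a basic sequence equivalent to $(z_k)$.

The following definition lists what one step of the construction requires.

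\begin{definition}\label{adm}
Let $Z$ be a closed subspace of $X$, let $T$ be an operator, let $y\in X$ and let $\eps,C>0$. The quadruple $(T,y,\eps,C)$ is \emph{$Z$-admissible} if there is a dense linear subspace $X_0$ with the following property. For every finite-dimensional subspace $E\subset X_0$, every $\delta>0$ and every $N\ge1$, there are a non-empty finite set $I$ of integers at least $N$, a vector $w$ with $\|w\|<\delta$, and a cofinite subspace $F$ such that
\begin{enumerate}
\item[(a)] $\|T^nw-y\|\le\eps$ for every $n\in I$;
\item[(b)] $\|T^nx\|\le\eps\|x\|$ for every $n\in I$ and every $x\in E$;
\item[(c)] $\min_{n\in I}\|T^nu\|\le C\|u\|$ for every $u\in Z\cap F$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{constr}
Let $Z$ be a closed infinite-dimensional subspace. For each $s\ge1$, let $(R_s,y_s,\eps_s,C_s)$ be $Z$-admissible and let $1\le i_s\le s$. Then there are a basic sequence $(x_k)_{k\ge1}$ and finite sets $I_s\subset[s,\infty)$ with the following property. For every $v=\sum_ka_kx_k$ in the closed span of $(x_k)$, there are $c>0$ and a sequence $\theta_s\to0$ such that
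\begin{equation}\label{estimate}
\min_{n\in I_s}\|R_s^nv-a_{i_s}y_s\|\le c(\eps_s+2^{-s})+C_s\theta_s\qquad(s\ge1).
\end{equation}
If the sets $I$ in Definition~\ref{adm} can always be taken to be singletons, then so can the sets $I_s$.
\end{lemma}

\begin{proof}
We construct unit vectors $z_s\in Z$, sets $I_s$ and vectors $x_{k,s}$ $(k\le s)$ by induction, starting from any unit vector $z_1\in Z$. At step $s$, we know $z_1,\dots,z_s$, the sets $I_t$ for $t<s$ and the vectors $x_{k,s-1}$ for $k<s$. Put $x_{s,s-1}=z_s$ and
\[\Gamma_s=\max\big(\{1\}\cup\{\|R_t^n\|:t<s,\ n\in I_t\}\big),\qquad\eta_s=\frac{2^{-s-3}}{s\,\Gamma_s}.\]
In the dense subspace attached to the $s$-th quadruple, choose $x'_{k,s}$ with $\|x'_{k,s}-x_{k,s-1}\|<\eta_s/2$ for $k\le s$. Definition~\ref{adm}, applied with $E=\spn\{x'_{k,s}:k\le s\}$, $\delta=\eta_s/2$ and $N=s$, provides $I_s$, $w_s$ and $F_s$. We set
\[x_{k,s}=x'_{k,s}\quad(k\ne i_s),\qquad x_{i_s,s}=x'_{i_s,s}+w_s.\]
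Finally, let $G_s$ satisfy \eqref{Mazur} for $\spn\{z_1,\dots,z_s\}$, and choose a unit vector $z_{s+1}$ in $Z\cap\bigcap_{t\le s}(F_t\cap G_t)$.

The sequence $(z_k)$ is basic with constant at most $2$. Let $d_{k,s}=x_{k,s}-x_{k,s-1}$, so that $\|d_{k,s}\|<\eta_s$, and let $x_k=z_k+\sum_{s\ge k}d_{k,s}$. Since
\[\sum_k\|x_k-z_k\|\le\sum_ss\eta_s\le\frac18,\]
the sequence $(x_k)$ is basic and equivalent to $(z_k)$.

Let $v=\sum_ka_kx_k$. Then $z=\sum_ka_kz_k$ converges and $a=\sup_k|a_k|$ is finite. For every $s$, we can write $v=h_s+a_{i_s}w_s+u_s+r_s$, where
\[h_s=\sum_{k\le s}a_kx'_{k,s},\qquad u_s=\sum_{k>s}a_kz_k,\qquad r_s=\sum_{t>s}\sum_{k\le t}a_kd_{k,t}.\]
Here $\|h_s\|\le2\|z\|+a\sum_{t\le s}t\eta_t\le2\|z\|+a$. Moreover, $u_s\in Z\cap F_s$ and $\theta_s:=\|u_s\|$ tends to $0$. By (c), there is $n\in I_s$ with $\|R_s^nu_s\|\le C_s\theta_s$. For this $n$, conditions (a) and (b) and the choice of $\Gamma_t$ give
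\[\|R_s^nw_s-y_s\|\le\eps_s,\qquad\|R_s^nh_s\|\le\eps_s(2\|z\|+a),\qquad\|R_s^nr_s\|\le a\sum_{t>s}\Gamma_t\,t\eta_t\le a2^{-s}.\]
Hence \eqref{estimate} holds with $c=2\|z\|+2a+1$.
\end{proof}

In \eqref{estimate}, the constant $c$ depends only on $v$, and $C_s$ is multiplied by a quantity tending to $0$. It is therefore enough to return to each quadruple infinitely often. No bound on $C$ is needed as $y$ and $\eps$ vary.

\begin{theorem}\label{crit}
Let $\{T_\lambda\}_{\lambda\in\Lambda}$ be a finite or countable family of operators on $X$, and let $Z$ be a closed infinite-dimensional subspace. Suppose that, for each $\lambda$, there is a dense set $Y_\lambda$ such that, for every $y\in Y_\lambda$ and every $\eps>0$, the quadruple $(T_\lambda,y,\eps,C)$ is $Z$-admissible for some $C=C(\lambda,y,\eps)$. Then the family has a common hypercyclic subspace.
\end{theorem}

\begin{proof}
We may assume that each $Y_\lambda$ is countable. Choose a sequence $(\lambda_s,y_s,\eps_s,i_s)$ with $i_s\le s$ which takes infinitely often each value $(\lambda,y,1/p,i)$, where $\lambda\in\Lambda$, $y\in Y_\lambda$ and $p,i\ge1$ are integers. Apply Lemma~\ref{constr} with $R_s=T_{\lambda_s}$ and $C_s=C(\lambda_s,y_s,\eps_s)$.

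Let $v=\sum_ka_kx_k$ be non-zero and fix $i$ with $a_i\ne0$. Given $\lambda$, $y\in Y_\lambda$ and $p$, let $s\to\infty$ along the indices corresponding to $(\lambda,y,1/p,i)$. Since $C_s$ is constant along them, \eqref{estimate} shows that $a_iy$ is at distance at most $c/p$ from the $T_\lambda$-orbit of $v$. As $p$ is arbitrary, the closure of this orbit contains the dense set $a_iY_\lambda$. The closed span of $(x_k)$ is thus a common hypercyclic subspace.
\end{proof}

\section{Common hypercyclic subspace for two operators on $\ell^2$}\label{S3}

The two operators of Theorem~\ref{main} have separate tasks.
\begin{enumerate}
\item The operator $T_2$ forces any candidate $M_0$ to lie essentially inside a fixed subspace $H$.
\item The operator $T_1$ can make a given non-zero vector very small only at times when it expands $H$ very much.
\end{enumerate}

We begin with the first task. Placing an expanding operator on a complementary summand is the device behind the example of~\cite{ABLP} mentioned in the introduction.

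\begin{lemma}\label{force}
Let $X$ be the $\ell^2$-sum of two Banach spaces $H$ and $X'$, and let $T_2=R\oplus U$, where $\|Ux\|\ge\frac32\|x\|$ on a closed hyperplane $L$ of $X'$. Let $M_0$ be a closed infinite-dimensional subspace of $X$ such that $\liminf_n\|T_2^n|_{M_0}\|<\infty$. Then every operator $A$ on $X$ satisfies
\[\|A|_{M_0}\|\ge\inf\{\|A|_Y\|:Y\text{ a closed infinite-dimensional subspace of }H\}.\]
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the projections onto $H$ and $X'$. Fix $0<\eta<1$ and choose $m$ such that $\|T_2^m|_{M_0}\|\le\eta(3/2)^m$. The subspace
\[M_1=\{x\in M_0:U^sQx\in L\text{ for }0\le s<m\}\]
is closed and has finite codimension in $M_0$. For $x\in M_1$, we have
\[(3/2)^m\|Qx\|\le\|U^mQx\|\le\|T_2^mx\|\le\eta(3/2)^m\|x\|.\]
Thus $\|Qx\|\le\eta\|x\|$ and $\|Px\|\ge(1-\eta)\|x\|$ on $M_1$. It follows that $Y=P(M_1)$ is closed and infinite-dimensional, and that
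\[\|A|_Y\|\le\frac{\|A|_{M_0}\|+\eta\|A\|}{1-\eta}.\]
It remains to let $\eta\to0$.
\end{proof}

When $H$ is a Hilbert space with an orthonormal basis $(e_j)_{j\ge1}$, we shall take for $R$ the operator given by
\begin{equation}\label{R}
Re_{2j}=2e_j,\qquad Re_{2j-1}=0\qquad(j\ge1).
\end{equation}
Its kernel is infinite-dimensional. It satisfies the Frequent Hypercyclicity Criterion, because each $e_j$ is annihilated by a power of $R$, and $e_j\mapsto e_{2j}/2$ defines a right inverse of norm $1/2$.

We turn to the second task. Fix integers $1\le p_k\le k$ $(k\ge1)$ taking every positive value infinitely often. Put $n_k=4^k$ for $k\ge1$, put $n_0=p_0=0$, and define
\[\beta(n)=\min_{k\ge0}\big(p_k+|n-n_k|\big)\qquad(n\in\Z).\]
The function $\beta$ is $1$-Lipschitz and satisfies $0\le\beta(n)\le|n|$, with $\beta(n)=|n|$ for $n\le0$. Since $|n_k-n_l|\ge3\cdot4^{k-1}$ for $k\ge 1$ and $l\ne k$, we have, for each fixed $m\in\Z$,
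\begin{equation}\label{valley}
\beta(n_k+m)=p_k+|m|\qquad\text{for all large }k.
\end{equation}
For $j\ge1$ and $n\in\Z$, let
\[\omega_j(n)=\begin{cases}\beta(n)&\text{if }0\le n\le j,\\-\beta(n)&\text{otherwise.}\end{cases}\]
Let $X$ be the Hilbert space with an orthogonal basis $(e_{j,n})_{j\ge1,\,n\in\Z}$ such that $\|e_{j,n}\|=2^{\omega_j(n)}$, and let $X_0$ be the linear span of this basis. We define
\[T_1e_{j,n}=e_{j,n+1}.\]
We have $\omega_j(n+1)\le\omega_j(n)+1$ for all $j$ and $n$, so $\|T_1\|\le2$. Finally, let $H$ be the closed span of the orthonormal sequence $(e_{j,0})_{j\ge1}$.

\begin{prop}\label{T1}
The operator $T_1$ is weakly mixing and has the following properties.
\begin{enumerate}
\item For every closed subspace $Z\subset H$, every $y\in X_0$ and every $\eps>0$, there is $C$ such that $(T_1,y,\eps,C)$ is $Z$-admissible.
\item For every infinite-dimensional subspace $Y\subset H$ and every $n\ge0$, we have $\|T_1^n|_Y\|\ge2^{\beta(n)}$.
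\item For every $x\ne0$, we have $\inf_{n\ge0}2^{\beta(n)}\|T_1^nx\|>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $j$ and $m$. By \eqref{valley} and the inequality $\omega_j(m)\ge-|m|$, we have for large $k$
\[\|T_1^{n_k}e_{j,m}\|=2^{-\beta(n_k+m)}=2^{-p_k-|m|}\le2^{-p_k}\|e_{j,m}\|.\]
The powers of $T_1$ preserve the orthogonality of the basis. Hence, for every finite-dimensional subspace $E\subset X_0$,
\begin{equation}\label{head}
\|T_1^{n_k}|_E\|\le2^{-p_k}\qquad\text{for all large }k.
\end{equation}
Define $S$ on $X_0$ by $Se_{j,n}=e_{j,n-1}$. Then $T_1^nS^ny=y$ and $S^ny\to0$ for every $y\in X_0$. Thus $T_1$ satisfies the Hypercyclicity Criterion along any subsequence of $(n_k)$ on which $p_k\to\infty$, and it is weakly mixing.

For $n\ge0$, let $F_n$ be the cofinite subspace orthogonal to the vectors $e_{j,0}$ with $j<n$. Since $\omega_j(n)=\beta(n)$ for $j\ge n$, we have
\begin{equation}\label{tail}
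\|T_1^nu\|=2^{\beta(n)}\|u\|\qquad(u\in H\cap F_n).
\end{equation}
This proves (2), because $Y\cap F_n\ne\{0\}$.

To prove (1), choose $p\ge1$ with $2^{-p}\le\eps$ and let $C=2^p$. Given $E\subset X_0$, $\delta$ and $N$, take a large $k$ with $p_k=p$, and set $I=\{n_k\}$, $w=S^{n_k}y$ and $F=F_{n_k}$. If $k$ is large enough, then $n_k\ge N$ and $\|w\|<\delta$. Condition (a) is clear, (b) follows from \eqref{head}, and (c) follows from \eqref{tail} and \eqref{valley}.

Finally, let $x\ne0$ and let $\xi\ne 0$ be its coefficient on some vector $e_{j,m}$. For every $n\ge0$,
\[\|T_1^nx\|\ge|\xi|\,2^{\omega_j(n+m)}\ge|\xi|\,2^{-\beta(n+m)}\ge|\xi|\,2^{-|m|}\,2^{-\beta(n)},\]
which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$, $H$ and $T_1$ be as above. On $X=H\oplus H^\perp$, let $T_2=R\oplus U$, where $R$ is given by \eqref{R} with $e_j=e_{j,0}$, and $U$ is twice the backward shift with respect to an orthonormal basis of $H^\perp$. The operator $T_2$ has a right inverse $S_2$ of norm $1/2$, and $Y_2=\bigcup_n\ker T_2^n$ is dense. In particular, $T_2$ is mixing.

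Let $Z=\ker R\subset H$. Every quadruple $(T_2,y,\eps,1)$ is $Z$-admissible: take $Y_2$ as the dense subspace, $I=\{n\}$ with $n$ large, $w=S_2^ny$ and $F=X$. By Proposition~\ref{T1}(1) and Theorem~\ref{crit}, the operators $T_1$ and $T_2$ have a common hypercyclic subspace.

Suppose now that $T_1^{a_k}$ and $T_2^{b_k}$ tend pointwise to $0$ on a closed infinite-dimensional subspace $M_0$. By the Banach--Steinhaus theorem, both sequences are bounded in norm on $M_0$, say by $K$. Lemma~\ref{force} and Proposition~\ref{T1}(2) then give
\[2^{\beta(a_k)}\le\|T_1^{a_k}|_{M_0}\|\le K\qquad(k\ge1).\]
By Proposition~\ref{T1}(3), we get $\inf_k\|T_1^{a_k}x\|>0$ for every $x\ne0$, a contradiction.
\end{proof}

\section{Common hypercyclic subspaces for mixing operators}\label{S4}

The non-zero vectors of a common hypercyclic subspace clearly satisfy \eqref{pointwise}. To go in the other direction, we first turn this pointwise condition into a uniform one over finite intervals of times. The proof is a gliding hump of the kind used in the non-existence criteria of~\cite{LM,MenW}.

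\begin{lemma}\label{window}
Let $T$ be an operator on $X$ and let $Z$ be a closed subspace such that $\liminf_n\|T^nz\|<\infty$ for every $z\in Z$. Then there is $C_0>0$ such that, for every $N\ge1$, there are $N'\ge N$ and a cofinite subspace $F$ with
\[\min_{N\le n\le N'}\|T^nu\|\le C_0\|u\|\qquad(u\in Z\cap F).\]
\end{lemma}

\begin{proof}
Assume the contrary. Then, for each $j\ge1$, there is $N_j$ with the following property: for every $N'\ge N_j$ and every cofinite $F$, some unit vector $u\in Z\cap F$ satisfies $\|T^nu\|>4^j$ for all $N_j\le n\le N'$. This remains true if $N_j$ is increased, so we may assume that $(N_j)$ is increasing.

We choose unit vectors $u_j\in Z$ by induction. Once $u_1,\dots,u_i$ are known, let $G_i$ satisfy \eqref{Mazur} for
\[E_i=\spn\{T^nu_t:t\le i,\ n\le N_{i+2}\}.\]
We require that $\|T^nu_j\|>4^j$ for $N_j\le n\le N_{j+1}$, and that $T^nu_j\in G_i$ whenever $i<j$ and $n\le N_{i+2}$. This is possible because the second requirement defines a cofinite subspace.

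Let $z=\sum_j2^{-j}u_j\in Z$. For $j\ge2$ and $N_j\le n\le N_{j+1}$, write $T^nz=f+g+h$, where
\[f=\sum_{t<j}2^{-t}T^nu_t,\qquad g=2^{-j}T^nu_j,\qquad h=\sum_{t>j}2^{-t}T^nu_t.\]
We have $f\in E_{j-1}$ and $g\in G_{j-1}$, and also $f+g\in E_j$ and $h\in G_j$. Therefore
\[2^j<\|g\|\le3\|f+g\|\le6\|T^nz\|.\]
Thus $\|T^nz\|\to\infty$, contrary to the hypothesis.
\end{proof}

The time provided by Lemma~\ref{window} depends on $u$, so the whole interval $[N,N']$ has to be served. The Frequent Hypercyclicity Criterion lets us approximate the target along an arithmetic progression crossing this interval. The step of the progression affects the constant $C$, which Theorem~\ref{crit} allows.

\begin{proof}[Proof of Theorem~\ref{FHC}]
Let $Z$ satisfy \eqref{pointwise} and fix $T=T_\lambda$. Let $Y_0$ and $S$ be given by the Frequent Hypercyclicity Criterion, and let $C_0$ be given by Lemma~\ref{window}. Fix $y\in Y_0$ and $\eps>0$. By unconditional convergence, there is $d\ge1$ such that
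\[\Big\|\sum_{n\in J}T^ny\Big\|\le\frac\eps2\quad\text{and}\quad\Big\|\sum_{n\in J}S^ny\Big\|\le\frac\eps2\]
for every finite set $J\subset[d,\infty)$. We show that $(T,y,\eps,C)$ is $Z$-admissible for $C=C_0\max(1,\|T\|)^d$, with $X_0=\spn Y_0$. The result then follows from Theorem~\ref{crit}.

Let $E\subset X_0$, $\delta$ and $N$ be given. Increasing $N$, we may assume that $\|T^n|_E\|\le\eps$ for $n\ge N$, and that $\|\sum_{n\in J}S^ny\|<\delta$ for every finite set $J\subset[N,\infty)$. Take $N'$ and $F$ from Lemma~\ref{window}, and set
\[I=d\Z\cap[N,N'+d],\qquad w=\sum_{m\in I}S^my.\]
Then $\|w\|<\delta$ and (b) holds. For $n\in I$, we have
\[T^nw-y=\sum_{m\in I,\,m<n}T^{n-m}y+\sum_{m\in I,\,m>n}S^{m-n}y,\]
which gives (a). Finally, each integer of $[N,N']$ is followed, at most $d$ steps later, by an element of $I$. This gives (c).
\end{proof}

On a Hilbert space, we can pass to a subspace on which a single time works for all vectors.

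\begin{proof}[Proof of Theorem~\ref{Hilbert}]
The implication (i)$\Rightarrow$(ii) is immediate, and (iv)$\Rightarrow$(i) is Theorem~\ref{M0}.

(ii)$\Rightarrow$(iii). By a diagonal argument, $Z$ contains an orthonormal sequence $(z_k)$ for which all the limits $\tau_{\lambda,n}=\lim_k\|T_\lambda^nz_k\|$ exist. Fix $\lambda$ and let $C_0$ be given by Lemma~\ref{window} for $T_\lambda$. Given $N$, take the corresponding $N'$ and $F$. Since $(z_k)$ is weakly null and $Z\cap F$ has finite codimension in $Z$, the distance from $z_k$ to $Z\cap F$ tends to $0$. Hence $\min_{N\le n\le N'}\tau_{\lambda,n}\le C_0$. As $N$ is arbitrary, $\liminf_n\tau_{\lambda,n}\le C_0$.

(iii)$\Rightarrow$(iv). Enumerate the pairs $(\lambda,n)$. Since $(z_k)$ is weakly null, we may pass to a subsequence and assume that
\[|\langle T_\lambda^nz_j,T_\lambda^nz_k\rangle|\le4^{-k}\]
whenever $j<k$ and $(\lambda,n)$ is among the first $k$ pairs. Let $Z$ be the closed span of this subsequence. If $(\lambda,n)$ is among the first $K$ pairs and $u=\sum_{k\ge K}a_kz_k$ is a unit vector, then
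\[\|T_\lambda^nu\|^2\le\sup_{k\ge K}\|T_\lambda^nz_k\|^2+2\sum_{k>K}k4^{-k}\le\sup_{k\ge K}\|T_\lambda^nz_k\|^2+1.\]
By (iii), there are therefore a constant $C_\lambda$ and an infinite set $A_\lambda$ such that, for each $n\in A_\lambda$, we have $\|T_\lambda^n|_{Z\cap F}\|\le C_\lambda$ for some cofinite $F$.

Since $T_\lambda$ is mixing, its powers tend to $0$ on a dense subspace along some subsequence of $A_\lambda$. Thus $(T_\lambda,0,\eps,C_\lambda)$ is $Z$-admissible for every $\eps>0$, with $w=0$ and with singletons $I$. Let $(\lambda_s)$ take each value in $\Lambda$ infinitely often, and apply Lemma~\ref{constr} to the quadruples $(T_{\lambda_s},0,1/s,C_{\lambda_s})$ with $i_s=1$. Write $I_s=\{m_s\}$, and let $M_0$ be the closed span of $(x_k)$. By \eqref{estimate}, for every $\lambda$ and every $v\in M_0$, we have $T_\lambda^{m_s}v\to0$ along the indices $s$ with $\lambda_s=\lambda$. Since $m_s\ge s$ and $T_\lambda$ is mixing, we can extract from these times an increasing sequence along which $T_\lambda$ satisfies the Hypercyclicity Criterion.
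\end{proof}

\section{Common hypercyclic subspace for two mixing operators\\ on a reflexive space}\label{S5}

In this section, the scalars are real. The passage from an interval of times to a single time used the fact that $z\mapsto\|T^nz\|^2$ is a quadratic form. To defeat it, we make the powers of $T_1$ run through distortions of the Hilbert norm.

Let $H=\ell^2$, with its canonical basis $(e_j)_{j\ge1}$. A subset of the unit sphere of $H$ is called asymptotic if it is at distance $0$ from every closed infinite-dimensional subspace.

\begin{theorem}[Odell and Schlumprecht~\cite{OS}; see also {\cite[Chapter 13]{BL}}]\label{OS}
For every $J\ge1$, there are asymptotic subsets $A_{J,1},\dots,A_{J,J}$ of the unit sphere of $H$ such that $|\langle a,b\rangle|\le1/J$ whenever $a\in A_{J,i}$, $b\in A_{J,i'}$ and $i\ne i'$.
\end{theorem}

\begin{lemma}\label{norms}
There are equivalent norms $(q_n)_{n\in\Z}$ on $H$, with $q_0=\|\cdot\|$, such that
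\begin{enumerate}
\item $q_{n+1}\le2q_n$ for every $n\in\Z$;
\item $\sum_{n\in\Z}q_n(e_j)<\infty$ for every $j$;
\item $\liminf_{n\to+\infty}q_n(z)<\infty$ for every $z\in H$;
\item $\sigma_n:=\inf_Y\sup\{q_n(z):z\in Y,\ \|z\|=1\}$ tends to $\infty$ as $n\to+\infty$, where $Y$ ranges over the closed infinite-dimensional subspaces of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le i\le J$, let $\rho_{J,i}(z)=\sqrt J\,\sup_{a\in A_{J,i}}|\langle z,a\rangle|$. The supremum of this seminorm on the unit sphere of any closed infinite-dimensional subspace equals $\sqrt J$. If $a_i\in A_{J,i}$ for each $i$, then the Gram matrix of $(a_i)_{i\le J}$ has norm at most $2$, so that $\sum_i|\langle z,a_i\rangle|^2\le2\|z\|^2$. Taking suprema, we obtain $\sum_i\rho_{J,i}(z)^2\le2J\|z\|^2$, and thus
\begin{equation}\label{Bessel}
\min_{i\le J}\rho_{J,i}(z)\le\sqrt2\,\|z\|\qquad(z\in H).
\end{equation}

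Let $Q_J$ be the orthogonal projection onto the closed span of $(e_j)_{j>J}$. List the triples $(J,i,t)$ with $1\le i\le J$ and $0\le t\le J$ in lexicographic order. If $(J,i,t)$ is the $n$-th triple, put
\[r_n(z)=\max\big(\rho_{J,i}(Q_Jz),\,2^t\|Q_Jz\|\big),\qquad q_n(z)=\max\big(r_n(z),\,2^{-n}\|z\|\big).\]
For $n\le0$, put $q_n=2^n\|\cdot\|$. These are equivalent norms, and $q_1\le q_0$.

If $t<J$, then clearly $r_{n+1}\le2r_n$. If $t=J$, then the next triple is $(J',i',0)$ with $J'\in\{J,J+1\}$, and
\[r_{n+1}(z)\le\sqrt{J+1}\,\|Q_Jz\|\le2^J\|Q_Jz\|\le r_n(z).\]
This proves (1). Property (2) holds because $r_n(e_j)=0$ as soon as $J\ge j$. Applying \eqref{Bessel} to $Q_Jz$, we find for each $J$ a triple $(J,i,0)$ for which $q_n(z)\le\sqrt2\|z\|$, which gives (3). Finally, $Y\cap Q_JH$ is infinite-dimensional whenever $Y$ is, so $\sigma_n\ge\sqrt J$. This gives (4).
\end{proof}

The complement of $H$ will no longer be a Hilbert space, and we need a substitute for the operator $2B$ on it.

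\begin{lemma}\label{expand}
Let $W$ be a separable Banach space. On the $\ell^2$-sum $\ell^2\oplus W$, there is an operator $U$ which satisfies the Frequent Hypercyclicity Criterion and such that $\|Ux\|\ge\frac32\|x\|$ on a closed hyperplane.
\end{lemma}

\begin{proof}
Here we index $\ell^2$ by $m\ge0$, and $c_{00}$ denotes the finitely supported sequences. Let $(b_i)_{i\ge1}$ be a dense sequence in the unit ball of $W$ in which every term is repeated infinitely often. Put $m_i=32^i$ and
\[Ka=\sum_{i\ge1}2^{-i-1}a_{m_i}b_i,\qquad U(a,b)=(2Ba,\,2b+Ka).\]
Since $\|K\|\le1/2$, we have $\|U(a,b)\|\ge\frac32\|(a,b)\|$ whenever $a_0=0$.

Define $\Phi:\ell^2\to\ell^2\oplus W$ by $\Phi(c)=(c-Bc,-\frac12Kc)$. This map is bounded and injective, and a direct computation gives $U\Phi(c)=2\Phi(Bc)$. On $Y_0=\Phi(c_{00})$, let $S\Phi(c)=\frac12\Phi(B^*c)$. For $y=\Phi(c)\in Y_0$, we have $USy=y$, $U^ny=0$ for large $n$, and $\|S^ny\|\le2^{-n}\|\Phi\|\,\|c\|$.

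It remains to check that $Y_0$ is dense. Consider the sequences $c^{(i)}\in c_{00}$ given by
\[c^{(i)}_m=2^{i+1}\max\big(0,\,1-16^{-i}|m-m_i|\big).\]
The support of $c^{(i)}$ contains no $m_l$ with $l\ne i$, so $Kc^{(i)}=b_i$. Moreover, $\|c^{(i)}-Bc^{(i)}\|^2=8\cdot4^{-i}\to0$. The closure of the linear subspace $Y_0$ thus contains $\{0\}\oplus W$. Since $(I-B)c_{00}=c_{00}$, it is the whole space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reflexive}]
Let $X_1$ be the $\ell^2$-sum of the spaces $(H,q_n)$, $n\in\Z$, and let $V$ be the shift defined by $(Vx)_{n+1}=x_n$. It is bounded by Lemma~\ref{norms}(1). By Lemma~\ref{norms}(2), it satisfies the Frequent Hypercyclicity Criterion, with the opposite shift as $S$ and with $Y_0$ the set of finitely supported families of vectors of $c_{00}$.

We identify $H$ with the summand of index $0$, and we let $W$ be the sum of the other summands. The $\ell^2$-sum
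\[X=X_1\oplus\ell^2=H\oplus(\ell^2\oplus W)\]
is separable and reflexive. We define $T_1=V\oplus2B$ in the first decomposition and $T_2=R\oplus U$ in the second, where $R$ is given by \eqref{R} and $U$ by Lemma~\ref{expand}. Both operators satisfy the Frequent Hypercyclicity Criterion, since this property passes to finite direct sums.

For $z\in H$, we have $\|T_1^nz\|=q_n(z)$. By Lemma~\ref{norms}(3), the subspace $Z=\ker R\subset H$ satisfies \eqref{pointwise} for $T_1$ and $T_2$. Theorem~\ref{FHC} therefore provides a common hypercyclic subspace.

Finally, let $M_0$ be a closed infinite-dimensional subspace such that $\|T_2^n|_{M_0}\|$ does not tend to $\infty$. Then Lemma~\ref{force} gives $\|T_1^n|_{M_0}\|\ge\sigma_n$ for every $n\ge0$, and $\sigma_n\to\infty$ by Lemma~\ref{norms}(4).
\end{proof}

\end{document}
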